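\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Open question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Fluctuations of face numbers of Poisson zero cells]{Fluctuations of the face numbers of high-dimensional Poisson zero cells}
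\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the variance asymptotics and the limit law of the number of faces of codimension $k=O(\sqrt d)$ of the $d$-dimensional Poisson zero cell, as $d\to\infty$. For instance, the number of facets is asymptotically normal with variance $\frac{3\pi}{5}(2^{2/3}-1)d^2(1+o(1))$. The ratio of the face number to its mean tends to $1$ if $k=o(\sqrt d)$, has a log-normal limit if $k\sim c\sqrt d$, and tends to $0$ if $k/\sqrt d\to\infty$. If $k$ is proportional to $d$, the ratio is exponentially small. The results hold for all Poisson polyhedra with power-law intensity. They answer two questions of Kabluchko and prove his conjecture on neighborliness.
\end{abstract}

\maketitle

\section{Main results}

\subsection{Poisson zero cells and Poisson polyhedra}
Fix $\alpha>0$ and let $\Pi_{d,\alpha}$ denote the Poisson process on $\R^d\setminus\{0\}$ whose intensity is $|x|^{-d-\alpha}$. Almost surely, its convex hull is a simplicial polytope with the origin in its interior~\cite{KMTT}. We write $f_j$ for the number of $j$-dimensional faces and put
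$$
N_k:=f_{k-1}(\conv\Pi_{d,\alpha}),\qquad k\in\{1,\ldots,d\}.
$$
For $\alpha=1$, the polar polytope is a dilate of the zero cell $\mathcal Z_d$ of a stationary and isotropic Poisson hyperplane tessellation~\cite{KTZ}. In this case $N_k$ has the law of $f_{d-k}(\mathcal Z_d)$.

The study of $\E N_k$ in high dimensions began with~\cite{HHRT}. Exact formulas were found in~\cite{K20,K21}, and sharp asymptotics for fixed $d-k$ in~\cite{KTZ}. For fixed $k$, Kabluchko~\cite[Theorems~1.4 and~1.5]{K23} proved that
\begin{equation}\label{eq:old}
\E N_k\sim \mathcal E_{d,k}:=\frac{d^{k(1+\frac\alpha2)}}{k!\,\Gamma(\frac{\alpha k}2+1)}
\left(\frac{\alpha\sqrt\pi\,\Gamma(\frac\alpha2)}{\Gamma(\frac{\alpha+1}2)(2+\frac4\alpha)^{\alpha/2}}\right)^k,
\qquad d\to\infty.
\end{equation}
He asked for the asymptotics of the variance, and whether $N_k/\E N_k\to1$ in probability~\cite[Open question~1.8]{K23}. To our knowledge, all previous high-dimensional results on $N_k$ concern its expectation. For a different model, namely cones with $d+O(1)$ random generators, a limit law for face numbers was obtained recently in~\cite{K26}.

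\subsection{Limit theorems in the regime \texorpdfstring{$k=O(\sqrt d)$}{k=O(sqrt d)}}
Let $\xi$ be standard normal, put $m:=\E\xi_+^\alpha$, and let $\nu$ be the measure on $(0,\infty)$ with $\nu((0,t])=t^\alpha/m$. For a pair $(\xi,\xi')$ of jointly Gaussian standard normal variables with correlation $q\in[-1,1]$, define
$$
K_j(q):=\int_0^\infty\E\big[(\xi-t)_+^j(\xi'-t)_+^j\big]\,\nu(\dd t),\qquad j\in\{0,1,2\},
$$
where $y_+^0:=\one_{\{y>0\}}$. We shall see in Section~\ref{sec:clt} that the equation $q=K_1(q)$ has exactly one solution $q_*$, and that
\begin{equation}\label{eq:sigma}
\sigma^2:=\frac{(\alpha+2)^2}{4}\big(K_2(q_*)-2q_*^2\big)
\end{equation}
is positive. Put $F_0(y):=\sigma y$ and $F_c(y):=(\ee^{c\sigma y-c^2\sigma^2/2}-1)/c$ for $c>0$.

\begin{theorem}\label{thm:main}
Fix $\alpha>0$. There are random variables $X_d$, determined by $\conv\Pi_{d,\alpha}$ and converging in distribution to $N(0,1)$, with the following property. If $k=k(d)\geq1$ and $k/\sqrt d\to c\in[0,\infty)$, then, as $d\to\infty$,
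\begin{gather}
\E N_k\sim\mathcal E_{d,k}\exp\left(\frac{(\alpha-2)(\alpha+2)^2}{4(\alpha+4)}\,c^2\right),\label{eq:mean}\\
\Var N_k\sim\big(\ee^{\sigma^2k^2/d}-1\big)(\E N_k)^2,\label{eq:var}\\
\frac{\sqrt d}{k}\left(\frac{N_k}{\E N_k}-1\right)-F_c(X_d)\longrightarrow0\quad\text{in }L^2.\label{eq:L2}
\end{gather}
\end{theorem}

Thus, for $k=o(\sqrt d)$, formula~\eqref{eq:old} holds for $N_k$ itself, in probability, and $N_k$ satisfies a central limit theorem. For $c>0$, the variable $\log(N_k/\E N_k)$ converges in distribution to $N(-c^2\sigma^2/2,c^2\sigma^2)$. Since $X_d$ does not depend on $k$, the theorem also gives the joint limit law of finitely many face numbers. Up to centering and scaling, $X_d$ is the spherical average of the logarithm of the support function of the polar polytope.

\begin{example}\label{ex:one}
For $\alpha=1$ one has $q_*=1-2^{-1/3}$ and $\sigma^2=\frac9{10}(2^{2/3}-1)\approx0.5287$; see Section~\ref{sec:one}. In particular,
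$$
\Var f_{d-1}(\mathcal Z_d)\sim\frac{3\pi}5\big(2^{2/3}-1\big)d^2,
\qquad
\frac{f_{d-1}(\mathcal Z_d)-\E f_{d-1}(\mathcal Z_d)}{\sqrt{\Var f_{d-1}(\mathcal Z_d)}}\longrightarrow N(0,1)
$$
in distribution. The variance is of larger order than the mean, which is asymptotic to $\sqrt{2\pi/3}\,d^{3/2}$.
\end{example}

The proof treats the support function of the polar polytope as the value of a random linear program, whose law we compute exactly. Several of the ideas come from other areas. The first-order value of Gaussian linear programs was derived from Gordon's inequality~\cite{Gordon} by Stojnic~\cite{Stojnic}, and Lemma~\ref{lem:gordon} is an argument of this kind. Deducing a central limit theorem from a covariance identity and the concentration of an overlap is the strategy used for spin glasses by Chen, Dey and Panchenko~\cite{CDP} and Chen and Sen~\cite{CS}, following Chatterjee~\cite{Chatterjee}. Lemmas~\ref{lem:cavity} and~\ref{lem:overlap} are a version of the cavity, or leave-one-out, method. Analogous expansions and fixed point equations for regression estimators appear in~\cite{EK,KPDTB}.

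\subsection{Neighborliness}
For fixed $k$, Theorem~\ref{thm:main} shows that $N_k/\binom{N_1}{k}$ has the same limit, in probability, as $k!\,\mathcal E_{d,k}/\mathcal E_{d,1}^k$. Since $N_k\leq\binom{N_1}k$, the expectations converge as well. This gives the next result.

\begin{corollary}\label{cor:neighbor}
Fix $k\geq2$. The probability that $k$ distinct, uniformly chosen vertices of $\conv\Pi_{d,\alpha}$ span a face converges to $\Gamma(\frac\alpha2+1)^k/\Gamma(\frac{\alpha k}2+1)\in(0,1)$. The conditional probability given the polytope converges in probability to the same limit. In particular, the probability that the polytope is $2$-neighborly tends to $0$.
\end{corollary}

For $\alpha=1$ this proves~\cite[Conjecture~1.9]{K23}. It was observed there that the conjectured limit is the volume of a $k$-dimensional ball of radius $1/2$. The criterion~\eqref{eq:criterion} below explains why: the limit is the volume of the part of the cube $[0,1]^k$ that lies in the unit ball.

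\subsection{The regime \texorpdfstring{$k/\sqrt d\to\infty$}{k/sqrt d to infinity}}
For larger $k$, the expectation is carried by rare events.

\begin{theorem}\label{thm:large}
For every $\alpha>0$ there are $c_\alpha,C_\alpha>0$ such that, for all $1\leq k\leq d$,
$$
\E\sqrt{N_k/\E N_k}\leq C_\alpha\ee^{-c_\alpha k^2/d}.
$$
Consequently, $\P[N_k\geq\ee^{-c_\alpha k^2/d}\,\E N_k]\leq C_\alpha\ee^{-c_\alpha k^2/(2d)}$.
\end{theorem}

Applying Theorems~\ref{thm:main} and~\ref{thm:large} along subsequences, we obtain the exact range of concentration.

\begin{corollary}
Let $1\leq k(d)\leq d$. Then $N_k/\E N_k\to1$ in probability if and only if $k=o(\sqrt d)$.
\end{corollary}

For $\alpha=1$ and $k\sim\lambda d$ with $\lambda\in(0,1)$, the limit of $\frac1d\log\E N_k$ was computed in~\cite[Theorem~1.10]{K23}, and it was asked there whether $\frac1d\log N_k$ has the same limit in probability. By Theorem~\ref{thm:large}, the answer is negative for every $\lambda$. We do not identify the true exponent.

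\begin{question}
Does $\frac1d\log N_k$ converge in probability when $k\sim\lambda d$, and if so, to what limit?
\end{question}

\section{Proofs}

\subsection{A random linear program and its law}\label{sec:lp}
The letters $C$ and $c'$ denote positive constants that do not depend on $d$ and may change from line to line. Put
$$
\beta:=\frac{\alpha}{\alpha+2},\qquad\rho:=\sqrt{\beta d}.
$$
Let $\mu$ be the product of $\nu$ and the standard Gaussian measure on $\R^d$. Then $\mu\{(t,g):t<\langle g,x\rangle\}=|x|^\alpha$ for $x\in\R^d$. Let $\eta$ be a Poisson process with intensity measure $d\cdot\mu$, and put
$$
Z=Z(\eta):=\{y\in\R^d:\langle g,y\rangle\leq t\text{ for all }(t,g)\in\eta\}.
$$
The points $g/t$ form a Poisson process with intensity proportional to $|x|^{-d-\alpha}$, and $Z$ is the polar of their convex hull. Hence $Z$ is a simple polytope, and we may take $N_k=f_{d-k}(Z)$. We shall often use the multivariate Mecke formula~\cite[Theorem~4.4]{LP}.

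Let $\varphi$ be the standard normal density, and let $(\tau_*,a_*)$ have the law $\varphi(t+a)\,\nu(\dd t)\,\dd a$ on $(0,\infty)^2$. The beta integral gives $\E\tau_*^ia_*^j=\alpha B(\alpha+i,j+1)\,\E\xi_+^{\alpha+i+j}/m$. So the total mass is indeed $1$, and
\begin{equation}\label{eq:moments}
\E a_*^2=1-\beta,\qquad\E\tau_*a_*=\beta,\qquad\E(\tau_*a_*)^2=\frac{2\alpha(\alpha+1)}{(\alpha+2)(\alpha+4)}.
\end{equation}

An \emph{objective of dimension} $n\in\{1,\ldots,d\}$ is a pair $\omega=(L,u)$, independent of $\eta$, in which $L$ is a uniformly distributed $n$-dimensional linear subspace and $u$ is standard Gaussian in $L$. Consider
$$
h=h_\omega(\eta):=\max\{\langle u,y\rangle:y\in Z\cap L\}.
$$
The section $Z\cap L$ is the cell generated in $L$ by the atoms $(t,P_Lg)$, where $P_L$ is the orthogonal projection. Therefore, almost surely, the maximizer $x=x_\omega(\eta)$ is unique, and exactly $n$ atoms $(t_i,g_i)$ are \emph{active}, which means that $\langle g_i,x\rangle=t_i$. We list them in uniformly random order. Then $u=\sum_i\lambda_iP_Lg_i$ with multipliers $\lambda_i>0$, and $h=\sum_i\lambda_it_i$. Put
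$$
\tau_i:=t_i/|x|,\qquad H:=h/|x|=\langle\tau,\lambda\rangle.
$$
Let $b$ be $(1+|\lambda|^2)^{-1/2}$ times an independent chi variable with $n+1$ degrees of freedom. Define $a:=b\lambda$, $w:=b-H$ and $S:=\langle\tau,a\rangle=bH$, so that
\begin{equation}\label{eq:bH}
b=\sqrt{S+w^2/4}+w/2,\qquad H=\sqrt{S+w^2/4}-w/2.
\end{equation}
Let $\P_*$ be the law under which the pairs $(\tau_i,a_i)$ are independent copies of $(\tau_*,a_*)$ and $w$ is an independent standard normal variable.

\begin{lemma}\label{lem:law}
\emph{(i)} The variable $d|x|^\alpha$ has the $\mathrm{Gamma}(n,1)$ law and is independent of $(\tau,a,w)$.

\emph{(ii)} The law of $(\tau,a,w)$ has a $\P_*$-density proportional to $W:=(|\tau|^2+H^2)\,b/(b+H)$.

\emph{(iii)} Given $\omega$ and the active atoms, the other atoms form a Poisson process whose intensity measure is the restriction of $d\cdot\mu$ to $\{t>\langle g,x\rangle\}$.
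\end{lemma}

\begin{proof}
Identify $L$ with $\R^n$. Take $n$ atoms with first coordinates $t\in(0,\infty)^n$, and let $G$ be the matrix with rows $P_Lg_i$. These atoms are the active ones exactly when $u=G^\top\lambda$ with $\lambda\in(0,\infty)^n$ and $x=G^{-1}t$ satisfies all other constraints. Apply the Mecke formula. It gives~(iii), and the last condition contributes the factor $\ee^{-d|x|^\alpha}$. Each of the substitutions $t=Gx$ and $u=G^\top\lambda$ has Jacobian $|\det G|$. So the density of $(x,G,\lambda)$ on $\{Gx>0,\lambda>0\}$ is proportional to
$$
\ee^{-d|x|^\alpha}\prod_{i=1}^n(Gx)_i^{\alpha-1}\cdot(\det G)^2\exp\Big(-\tfrac12\operatorname{tr}G^\top G-\tfrac12|G^\top\lambda|^2\Big).
$$
In an orthonormal basis starting with $x/|x|$, the first column of $G$ is $\tau$. The dependence on $r=|x|$ separates as $r^{\alpha n-1}\ee^{-dr^\alpha}\dd r$, which proves~(i).

Each of the other $n-1$ columns carries the Gaussian weight with covariance $\Sigma=(I+\lambda\lambda^\top)^{-1}$, whose total mass is proportional to $(1+|\lambda|^2)^{-1/2}$. If these columns are independent with law $N(0,\Sigma)$, then
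$$
\E(\det G)^2=(n-1)!\,\det\Sigma\cdot\langle\tau,\Sigma^{-1}\tau\rangle=(n-1)!\,\frac{|\tau|^2+H^2}{1+|\lambda|^2}.
$$
Thus the density of $(\tau,\lambda)$ is proportional to
$$
\prod_i\tau_i^{\alpha-1}\cdot\ee^{-(|\tau|^2+H^2)/2}\,(|\tau|^2+H^2)\,(1+|\lambda|^2)^{-(n+1)/2}.
$$
The conditional density of $b$ is a constant times $(1+|\lambda|^2)^{(n+1)/2}b^n\ee^{-b^2(1+|\lambda|^2)/2}$. Since $\dd a=b^n\dd\lambda$, the density of $(\tau,a,b)$ is proportional to
\begin{equation}\label{eq:tab}
\prod_i\tau_i^{\alpha-1}\cdot\ee^{-(|\tau|^2+|a|^2+b^2+H^2)/2}\,(|\tau|^2+H^2),\qquad H=S/b.
\end{equation}
Now $|\tau|^2+|a|^2+b^2+H^2=|\tau+a|^2+w^2$. The map $b\mapsto w=b-S/b$ is a bijection from $(0,\infty)$ to $\R$, with $\dd b=\frac b{b+H}\dd w$. This proves~(ii).
\end{proof}

From here to the end of Section~\ref{sec:main}, all objectives have dimension $n$ with $n/d\to1$.

\begin{lemma}\label{lem:moments}
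Let $V$ be one of $H/\sqrt{\beta n}$, $b/\sqrt{\beta n}$, $(d/n)^{1/\alpha}|x|$ and $|u|/\sqrt n$. Then
\begin{equation}\label{eq:expmom}
\limsup_{d\to\infty}\E\exp\big(p\sqrt d\,|\log V|\big)<\infty\qquad\text{for every }p>0.
\end{equation}
Moreover, $\sqrt d\log(H/\sqrt{\beta n})\to N(0,v_H)$ in distribution, where $v_H=\frac{\alpha^2+4\alpha+6}{2\alpha(\alpha+4)}$. Finally, $(\tau_1,a_1)\to(\tau_*,a_*)$ in distribution and with all positive moments.
\end{lemma}

\begin{proof}
For $|x|$ and $|u|$, the bound is a standard property of gamma laws. Under $\P_*$, the variable $W/n$ is bounded in every $L^p$ and converges in probability to a positive constant. Hence $W/\E_*W\to1$ in $L^2(\P_*)$, and it suffices to prove the other claims under $\P_*$. The last claim is then trivial.

The variable $\bar S:=S/(\beta n)$ is the average of $n$ independent copies of $Y:=\tau_*a_*/\beta$. We have $\E Y=1$ and $\E\ee^{\eps Y}+\E Y^{-\eps}<\infty$ for some $\eps>0$. For the first two choices of $V$, \eqref{eq:bH} gives
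$$
\max(V,1/V)\leq\max(\bar S,1/\bar S)\,\ee^{|w|/\sqrt{\beta n}}.
$$
So we need to bound $\E_*\bar S^{\pm r}$ for $r=p\sqrt d$. On $\{\bar S\geq1/2\}$ we have $\bar S^{\pm r}\leq\ee^{2r|\bar S-1|}$, which has bounded mean. The event $\{\bar S<1/2\}$ has probability at most $\ee^{-c'n}$. By the inequality of arithmetic and geometric means and Jensen's inequality, for large $d$,
$$
\E_*\bar S^{-2r}\leq(\E Y^{-2r/n})^n\leq(\E Y^{-\eps})^{2r/\eps}=\ee^{O(\sqrt d)}.
$$
The Cauchy--Schwarz inequality now yields~\eqref{eq:expmom}. By~\eqref{eq:bH},
$$
\log\frac H{\sqrt{\beta n}}=\frac{\bar S-1}2-\frac w{2\sqrt{\beta n}}+o_P(n^{-1/2}).
$$
This gives the normal limit with variance $\frac14(\Var Y+1/\beta)$, which equals $v_H$ by~\eqref{eq:moments}.
\end{proof}

In particular, $|x|$, $h/\rho$, $b/\rho$, $|u|/\sqrt d$ and their reciprocals tend to $1$ in every $L^p$. With $e:=u/|u|$, we also have $\langle e,x\rangle\to\sqrt\beta$.

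\subsection{Inserting one hyperplane}
We first show that a nearly optimal point cannot be short.

\begin{lemma}\label{lem:gordon}
For every $r<1$ there is $s<\sqrt\beta$ such that, with probability tending to $1$, no $y\in Z\cap L$ satisfies both $|y|\leq r$ and $\langle e,y\rangle\geq s$.
\end{lemma}

\begin{proof}
We use Gordon's inequality~\cite{Gordon} in the form of~\cite[Theorem~3]{TOH}. Let the matrix $G$ and the vectors $\gamma,\gamma'$ have independent standard normal entries, let $y$ and $v$ range over compact sets, and let $\psi$ be continuous. Then, for every $\ell\in\R$,
$$
\P\Big[\min_y\max_v\big(\langle v,Gy\rangle+\psi(y,v)\big)<\ell\Big]
\leq2\,\P\Big[\min_y\max_v\big(|y|\langle\gamma,v\rangle+|v|\langle\gamma',y\rangle+\psi(y,v)\big)\leq\ell\Big].
$$

We may assume that $r>\sqrt\beta$. The function $r^2-(1-\beta)r^{\alpha+2}$ attains its maximum $\beta$ only at $r=1$. So we can choose $s\in(r\sqrt\beta,\sqrt\beta)$ with $(1-\beta)r^{\alpha+2}>r^2-s^2$. By~\eqref{eq:moments} and scaling, there is $t_0<\infty$ with
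$$
J:=\int_0^{t_0}\E(r\xi-t)_+^2\,\nu(\dd t)>r^2-s^2.
$$
Condition on $\omega$ and on the vector $t$ of those first coordinates of atoms that are at most $t_0$. Let $G$ have the corresponding rows $P_Lg_i$. Apply the inequality with $y\in\mathcal S:=\{y\in L:|y|=r,\langle e,y\rangle=s\}$, with $v$ a nonnegative unit vector, and with $\psi=-\langle v,t\rangle$ and $\ell=1$. By the law of large numbers, the min-max on the right is
$$
|(r\gamma-t)_+|-\sqrt{(r^2-s^2)d}+o_P(\sqrt d)=\big(\sqrt J-\sqrt{r^2-s^2}+o_P(1)\big)\sqrt d.
$$
The min-max on the left is nonpositive if $Z$ meets $\mathcal S$. Hence $\P[Z\cap\mathcal S\neq\emptyset]\to0$.

With probability tending to $1$, the point $sx/\langle e,x\rangle$ lies in $Z\cap L$ and has norm greater than $r$. If $y$ is as in the statement, then $sy/\langle e,y\rangle$ lies in $Z\cap L$ and has norm at most $r$. The segment joining these two points then meets $\mathcal S$, which proves the lemma.
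\end{proof}

For $z=(t,g)$, let $x^z$ and $h^z$ be the maximizer and the maximum for $\eta+\delta_z$. Let $\lambda^z$ be the multiplier of $z$, with $\lambda^z=0$ if $z$ is not active. Put
$$
A_z:=(\langle g,x\rangle-t)_+ .
$$
Up to a null set, $z$ is active in $\eta+\delta_z$ exactly when $A_z>0$, and otherwise $x^z=x$. Since $\E|x|^\alpha=n/d$, the formula
$$
\dd\Q:=\frac dn\,\one_{\{A_z>0\}}\,\dd\P\,\mu(\dd z)
$$
defines a probability measure.

\begin{lemma}\label{lem:cavity}
For every $p\geq1$, the following quantities tend to $0$ in $L^p(\Q)$:
$$
|x^z-x|,\qquad\rho\lambda^z-A_z,\qquad\rho^2\log(h/h^z)-A_z^2/2.
$$
\end{lemma}

\begin{proof}
The measure $\Q$ has two descriptions. First, $(\eta,\omega)$ has the $\P$-density $d|x|^\alpha/n$, and given $(\eta,\omega)$ the pair $(t,A_z)/|x|$ is distributed as $(\tau_*,a_*)$. Second, by the Mecke formula, $(\eta+\delta_z,\omega,z)$ is distributed as $(\eta,\omega,(t_1,g_1))$ is under $\P$. By Lemma~\ref{lem:moments}, both $(t,A_z)$ and $(t,\rho\lambda^z)$ therefore converge in distribution to $(\tau_*,a_*)$, with all positive moments. Also, $|x|$, $|x^z|$ and $\rho/h^z$ tend to $1$ in every $L^p(\Q)$, while $\langle e,x\rangle$ and $\langle e,x^z\rangle$ tend to $\sqrt\beta$.

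The midpoint of $x$ and $x^z$ lies in $Z\cap L$, so its norm tends to $1$ in $\Q$-probability by Lemma~\ref{lem:gordon}. The parallelogram law and the moment bounds give the first claim.

For the second claim, fix $\eta$ and $\omega$. The function $\Delta(t,g):=h-h^z$ takes values in $[0,h]$. It is locally Lipschitz: if $Z$ lies in the centered ball of radius $r$ and $y\in Z$ satisfies $\langle g,y\rangle\leq t$, then $y/(1+r|g/t-g'/t'|)$ satisfies the constraint $(t',g')$. Almost everywhere the active set is locally constant, and differentiating $h^z=\langle u,G^{-1}(t_1,\ldots,t_n)^\top\rangle$ gives
$$
\partial_t\Delta=-\lambda^z,\qquad\nabla_g\Delta=\lambda^zx^z.
$$
Note that $\lambda^z\leq h/t$. Let $f\geq0$ be smooth with compact support in $(0,\infty)$, and put $\tilde f(t):=t^{1-\alpha}(t^{\alpha-1}f(t))'$. Integrating by parts in $t$ and then in $g$, we get
$$
\int\lambda^z\langle g,x\rangle f(t)\,\dd\mu=\int\Delta\,\langle g,x\rangle\tilde f(t)\,\dd\mu=\int\lambda^z\langle x^z,x\rangle\tilde f(t)\,\dd\mu.
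$$
Multiply by $\rho d/n$ and take expectations. Since $\langle x^z,x\rangle\to1$ in $L^2(\Q)$,
$$
\E_\Q[\rho\lambda^z(t+A_z)f(t)]\longrightarrow\E[a_*\tilde f(\tau_*)]=\E[a_*(\tau_*+a_*)f(\tau_*)],
$$
where the equality is another integration by parts. Hence $\E_\Q[\rho\lambda^zA_zf(t)]\to\E[a_*^2f(\tau_*)]$. The same limit holds with $\rho\lambda^zA_z$ replaced by $(\rho\lambda^z)^2$ or by $A_z^2$. It follows that
$$
\E_\Q[(\rho\lambda^z-A_z)^2f(t)]\longrightarrow0.
$$
The laws of $t$ are tight in $(0,\infty)$, so $\rho\lambda^z-A_z\to0$ in $\Q$-probability. The moment bounds give convergence in $L^p(\Q)$.

Consequently, $\mathcal R(z):=\rho^2\lambda^z/h^z-A_z$ also tends to $0$ in every $L^p(\Q)$. On $\{A_z>0\}$ we have
$$
\rho^2\log(h/h^z)-A_z^2/2=\int_t^{\langle g,x\rangle}\mathcal R(t',g)\,\dd t'.
$$
Use H\"older's inequality, Fubini's theorem and the identity $\nu((0,t'])\,\dd t'=\alpha^{-1}t'\,\nu(\dd t')$. They bound the $p$-th absolute $\Q$-moment of this integral by $\alpha^{-1}\E_\Q[(t+A_z)^p|\mathcal R(z)|^p]$, which tends to $0$.
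\end{proof}

\subsection{A central limit theorem for the support function}\label{sec:clt}
Gaussian integration by parts gives $K_1'=K_0$ and $K_2'=4K_1$ on $(-1,1)$, where $0\leq K_0<1$. Also, $K_1(-1)=0$ and $K_1(1)=1-\beta$. Hence, for $s\in[0,1]$ and $\iota\in\{0,1\}$, the continuous function
\begin{equation}\label{eq:psi}
\psi(q):=q-sK_1(q)-\iota\beta
\end{equation}
is strictly increasing on $[-1,1]$, with $\psi(-1)<0\leq\psi(1)$. Denote its unique zero by $q_\iota(s)$, and put
$$
\varsigma_\iota^2:=\frac{(\alpha+2)^2}4\int_0^1K_2(q_\iota(s))\,\dd s.
$$
Since $0\leq q_0\leq q_1$, we have $0<\varsigma_0\leq\varsigma_1$. The function $q_0$ is continuously differentiable, with $q_0(0)=0$ and $q_0(1)=q_*$. Using $sK_1(q_0)=q_0$, we find
$$
\int_0^1K_2(q_0(s))\,\dd s=K_2(q_*)-4\int_0^1sK_1(q_0(s))q_0'(s)\,\dd s=K_2(q_*)-2q_*^2.
$$
Thus $\varsigma_0=\sigma$.

Let $\eta^s$ be obtained by keeping each atom of $\eta$ with probability $s$ and adding an independent Poisson process with intensity measure $(1-s)d\cdot\mu$. Let $(\omega,\omega')$ be a pair of objectives, independent of $(\eta,\eta^s)$. We assume that they are either independent, in which case we put $\iota=0$, or equal, in which case we put $\iota=1$. Primed quantities refer to $(\eta^s,\omega')$.

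\begin{lemma}\label{lem:overlap}
For every $s\in[0,1]$, we have $\int A_z^2(A_z')^2\,\mu(\dd z)\to K_2(q_\iota(s))$ in $L^1$.
\end{lemma}

\begin{proof}
Let $\hat q=\cos(x,x')$ be the cosine of the angle between $x$ and $x'$. For $j\in\{1,2\}$, the integral $\int(A_zA_z')^j\,\dd\mu$ is a continuous function of $(|x|,|x'|,\hat q)$. It is at most $C(|x|+|x'|)^{\alpha+2j}$, and it equals $K_j(\hat q)$ when both norms are $1$. Gaussian integration by parts gives $\int A_z\langle g,x'\rangle\,\dd\mu=|x|^\alpha\langle x,x'\rangle$. Hence, in $L^1$,
\begin{equation}\label{eq:K}
\int(A_zA_z')^j\,\dd\mu-K_j(\hat q)\to0,\qquad\int A_z\langle g,x'\rangle\,\dd\mu-\hat q\to0.
\end{equation}
It is therefore enough to show that $\E\psi(\hat q)^2\to0$, with $\psi$ as in~\eqref{eq:psi}.

Put $\bar u:=\sum_i\lambda_ig_i$, so that $P_L\bar u=u$. We claim that
\begin{equation}\label{eq:ubar}
\langle\bar u,x'\rangle/\rho\to\iota\quad\text{in }L^1.
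\end{equation}
If $\iota=1$, then $x'\in L$ and $\langle\bar u,x'\rangle=h'$, so this follows from Lemma~\ref{lem:moments}. If $\iota=0$, then $\E\langle u,x'\rangle^2\leq\E|x'|^2=O(1)$ by independence. Given $L$, the components of the $g_i$ in $L^\perp$ are standard Gaussian and independent of the program in $L$. So $\E|\bar u-u|^2=(d-n)\,\E(|a|^2/b^2)=o(d)$, and~\eqref{eq:ubar} follows.

Now expand $\langle\bar u,x'\rangle$ as a sum over atoms. Apply the Mecke formula separately to the kept and the deleted atoms of $\eta$. A kept atom belongs to both processes, and $\langle g,x'^{z}\rangle=\langle g,x'\rangle-A_z'$. Since $d/\rho^2=1/\beta$, we obtain
\begin{align*}
\frac\beta\rho\,\E\big[\langle\bar u,x'\rangle\psi(\hat q)\big]
={}&s\,\E\int\rho\lambda^z\big(\langle g,x'\rangle-A_z'\big)\,\psi(\cos(x^z,x'^{z}))\,\dd\mu\\
&+(1-s)\,\E\int\rho\lambda^z\langle g,x'\rangle\,\psi(\cos(x^z,x'))\,\dd\mu.
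\end{align*}
Both integrands vanish unless $A_z>0$, so the terms on the right are $n/d$ times $\Q$-expectations. The variable $\langle g,x'\rangle$, and with it $A_z'$, has bounded $\Q$-moments, because
$$
\int\one_{\{A_z>0\}}|\langle g,x'\rangle|^p\,\dd\mu\leq C_p|x|^\alpha|x'|^p.
$$
By Lemma~\ref{lem:cavity}, applied to both programs, the $\P\otimes\mu$-measure of $\{|x^z-x|+|x'^{z}-x'|>\eps\}$ tends to $0$ for every $\eps>0$. Up to an error $o(1)$, we may therefore replace both cosines by $\hat q$, and $\rho\lambda^z$ by $A_z$. With~\eqref{eq:K} and~\eqref{eq:ubar} this gives
$$
\iota\beta\,\E\psi(\hat q)=\E\big[(\hat q-sK_1(\hat q))\psi(\hat q)\big]+o(1).
$$
This is the required relation $\E\psi(\hat q)^2\to0$.
\end{proof}

For an objective $\omega=(L,u)$ and an objective $\omega_0$ of dimension $d$, define
$$
\zeta_\omega:=\alpha\sqrt d\left(\log\frac{h_\omega}{|u|}-\E\log\frac{h_\omega}{|u|}\right),\qquad X_d:=\sigma^{-1}\E[\zeta_{\omega_0}\mid\eta].
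$$
By isotropy, $\E[\zeta_\omega\mid\omega]=0$. By Lemma~\ref{lem:moments} and Jensen's inequality,
\begin{equation}\label{eq:zeta}
\limsup_{d\to\infty}\E\big[\ee^{p|\zeta_\omega|}+\ee^{p|X_d|}\big]<\infty\qquad\text{for every }p>0.
\end{equation}

\begin{proposition}\label{prop:clt}
Let $\omega_1,\omega_2$ be independent objectives, and put $\bar\sigma^2:=\varsigma_1^2-\sigma^2$. Then
$$
(X_d,\zeta_{\omega_1},\zeta_{\omega_2})\longrightarrow(\xi_0,\ \sigma\xi_0+\bar\sigma\xi_1,\ \sigma\xi_0+\bar\sigma\xi_2)
$$
in distribution, where $\xi_0,\xi_1,\xi_2$ are independent and standard normal.
\end{proposition}

\begin{proof}
Write $D_zT:=T(\eta+\delta_z)-T(\eta)$. If $T,T'\in L^2(\P)$ and $DT,DT'\in L^2(\P\otimes\mu)$, then the covariance identity~\cite[Theorem~20.2]{LP} states that
\begin{equation}\label{eq:cov}
\Cov(T',T)=d\int_0^1\E\int D_zT'(\eta)\,D_zT(\eta^s)\,\mu(\dd z)\,\dd s.
\end{equation}
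By Lemma~\ref{lem:cavity},
\begin{equation}\label{eq:D}
\sqrt d\,D_z\zeta_\omega+\tfrac{\alpha+2}2A_z^2\longrightarrow0\quad\text{in }L^p(\P\otimes\mu),\qquad p\geq1.
\end{equation}
So, by Lemma~\ref{lem:overlap},
\begin{equation}\label{eq:DD}
d\int D_z\zeta_\omega(\eta)\,D_z\zeta_{\omega'}(\eta^s)\,\mu(\dd z)\longrightarrow\frac{(\alpha+2)^2}4K_2(q_\iota(s))\quad\text{in }L^1.
\end{equation}
Averaging over independent objectives shows that~\eqref{eq:DD} holds with $\iota=0$ if one or both of $\zeta_\omega,\zeta_{\omega'}$ are replaced by $\sigma X_d$.

Let $T$ be a fixed linear combination of $X_d,\zeta_{\omega_1},\zeta_{\omega_2}$, and let $v_T$ be the variance of the same combination of the claimed limit. By~\eqref{eq:D}, we have $d\,\E\int|D_zT|^p\,\dd\mu=O(d^{1-p/2})$. The case $p=2$ allows us to integrate~\eqref{eq:DD} over $s$, which gives
$$
\Xi:=d\int_0^1\int D_zT(\eta)\,D_zT(\eta^s)\,\mu(\dd z)\,\dd s\longrightarrow v_T\quad\text{in }L^1.
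$$
Apply~\eqref{eq:cov}, conditionally on $\omega_1$ and $\omega_2$, with $T'=\ee^{\ii yT}$. We have $D_zT'=\ii y\,\ee^{\ii yT}D_zT+O(y^2|D_zT|^2)$. By H\"older's inequality and the case $p=3$,
$$
\E[T\ee^{\ii yT}]=\ii y\,\E[\ee^{\ii yT}\Xi]+O(y^2d^{-1/2}).
$$
Thus the characteristic function $\phi_d$ of $T$ satisfies $\phi_d'(y)=-v_Ty\phi_d(y)+o(1)$, locally uniformly in $y$. Hence $\phi_d(y)\to\ee^{-v_Ty^2/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We begin with a representation that is valid for all $1\leq k\leq d$. Put $n:=d-k+1$. Let $I$ consist of $k$ atoms, with first coordinates $t\in(0,\infty)^k$ and with second coordinates forming the rows of a $k\times d$ matrix $G$. Since $Z$ is simple, $N_k$ counts the sets $I\subset\eta$ for which the flat $\{y:Gy=t\}$ meets $Z(\eta\setminus I)$. With $\theta:=t/|t|$, define
$$
L:=\{y:Gy\in\R\theta\},\qquad u:=P_LG^\top\theta,\qquad\omega(I):=(L,u).
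$$
If $t$ is fixed and $G$ is standard Gaussian, then $\omega(I)$ is an objective of dimension $n$, as one sees by rotating $\theta$ to a coordinate vector. The flat equals $\{y\in L:\langle u,y\rangle=|t|\}$. Since $Z(\eta)$ is convex and contains $0$,
\begin{equation}\label{eq:criterion}
\{y:Gy=t\}\cap Z(\eta)\neq\emptyset\quad\Longleftrightarrow\quad|t|\leq h_{\omega(I)}(\eta).
\end{equation}

By homogeneity, $d^k\nu^{\otimes k}\{|t|\leq r\}=v_kr^{\alpha k}$ for some $v_k$. Integrating $\ee^{-|t|^2}$ shows that
$$
v_k=\frac{(d\,\Gamma(\frac\alpha2+1)/m)^k}{\Gamma(\frac{\alpha k}2+1)}.
$$
Let $\chi=(\chi_1,\ldots,\chi_k)$ have independent chi coordinates with $\alpha$ degrees of freedom. Then $\theta=\chi/|\chi|$ is independent of $|\chi|$, and its law is the angular part of $\nu^{\otimes k}$. Let $U$ be uniform on $[0,1]$, let $G$ be standard Gaussian with rows $G_j$, and take $\eta,\chi,U,G$ independent. Denote by $I_r$ the configuration of the atoms $(rU^{1/(\alpha k)}\theta_j,G_j)$, $j\leq k$. The objective $\omega=\omega(I_r)$ does not depend on $r$ and is independent of $(\eta,\chi,U)$. Write $h=h_\omega(\eta)$. The Mecke formula and~\eqref{eq:criterion} give, for every bounded functional $Y$,
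\begin{equation}\label{eq:palm}
\E N_k=\frac{v_k}{k!}\,\E h^{\alpha k},\qquad
\frac{\E[N_kY(\eta)]}{\E N_k}=\E[R\,Y(\eta+I_h)],\qquad\text{where }R:=\frac{h^{\alpha k}}{\E h^{\alpha k}}.
\end{equation}

Now assume that $\kappa:=k/\sqrt d\to c$.

\medskip\noindent\emph{Step 1: the expectation.}
By Lemma~\ref{lem:law}, $\E h^{\alpha k}=\E|x|^{\alpha k}\,\E H^{\alpha k}$ and $\E|x|^{\alpha k}=d!/(d^k(d-k)!)\to\ee^{-c^2/2}$. By Lemma~\ref{lem:moments},
$$
\E H^{\alpha k}\sim(\beta n)^{\alpha k/2}\ee^{\alpha^2v_Hc^2/2}\sim\rho^{\alpha k}\ee^{(\alpha^2v_H-\alpha)c^2/2}.
$$
Since $m=2^{\alpha/2-1}\Gamma(\frac{\alpha+1}2)/\sqrt\pi$, we have $v_k\rho^{\alpha k}/k!=\mathcal E_{d,k}$. Also, $\alpha^2v_H-\alpha-1=\frac{(\alpha-2)(\alpha+2)^2}{2(\alpha+4)}$. This proves~\eqref{eq:mean}.

\medskip\noindent\emph{Step 2: an averaged face number.}
Put
$$
\Psi_k:=\frac{v_k}{k!}\,\E[h^{\alpha k}\mid\eta],\qquad
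\widetilde\Psi:=\frac1\kappa\Big(\frac{\Psi_k}{\E N_k}-1\Big),\qquad
\widetilde N:=\frac1\kappa\Big(\frac{N_k}{\E N_k}-1\Big).
$$
Then $\E\Psi_k=\E N_k$. We show that
\begin{equation}\label{eq:step2}
\widetilde\Psi-F_c(X_d)\to0\quad\text{in }L^2.
\end{equation}
The length $|u|$ is independent of $(\eta,L,u/|u|)$. Hence $\widetilde\Psi=\E[\Phi_d(\zeta_\omega)\mid\eta]$, where $\Phi_d(y):=(\ee^{\kappa y}/\E\ee^{\kappa\zeta_\omega}-1)/\kappa$. Since $\zeta_\omega$ is centered, \eqref{eq:zeta} gives $1\leq\E\ee^{\kappa\zeta_\omega}\leq1+C\kappa^2$, and so $|\Phi_d(y)|\leq C\ee^{C|y|}$. By Proposition~\ref{prop:clt}, $\Phi_d$ converges locally uniformly to $\Phi(y):=(\ee^{cy-c^2\varsigma_1^2/2}-1)/c$, which is to be read as $y$ if $c=0$. For independent copies $\omega_1,\omega_2$ of $\omega$,
$$
\E\big(\widetilde\Psi-F_c(X_d)\big)^2=\E\prod_{i=1}^2\big(\Phi_d(\zeta_{\omega_i})-F_c(X_d)\big)
\longrightarrow\E\prod_{i=1}^2\big(\Phi(\sigma\xi_0+\bar\sigma\xi_i)-F_c(\xi_0)\big),
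$$
by Proposition~\ref{prop:clt} and~\eqref{eq:zeta}. Given $\xi_0$, the two factors in the limit are independent and centered. This proves~\eqref{eq:step2}.

\medskip\noindent\emph{Step 3: the second moment.}
We show that
\begin{equation}\label{eq:step3}
\E\widetilde N^2\leq\E\widetilde\Psi^2+o(1).
\end{equation}
Write $N_k^2$ as a sum over pairs $(I,J)$, sort them by $j=|I\cap J|$, and apply the Mecke formula. A flat that meets the cell after atoms have been added also meets $Z(\eta)$. By~\eqref{eq:criterion}, the pairs with $j=0$ contribute at most $\E\Psi_k^2$.

Let $j\geq1$, and fix the vectors $t_I,t_J$ of first coordinates. Both flats meet $Z(\eta)$ with probability at most $\P[h\geq\max(|t_I|,|t_J|)]$. The $(d\cdot\nu)^{\otimes(2k-j)}$-measure of $\{\max(|t_I|,|t_J|)\leq r\}$ is at most $v_kv_{k-j}r^{\alpha(2k-j)}$. So the contribution of these pairs, divided by $(\E N_k)^2$, is at most
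$$
\frac{k!^2}{j!\,(k-j)!^2}\cdot\frac{v_{k-j}}{v_k}\cdot\frac{\E h^{\alpha(2k-j)}}{(\E h^{\alpha k})^2}
\leq\frac{k^{2j}}{j!}\cdot\Big(\frac{Ck^{\alpha/2}}d\Big)^j\cdot\big(Cd^{-\alpha/2}\big)^j
=\frac{\big(C^2\kappa^2(k/d)^{\alpha/2}\big)^j}{j!}.
$$
For the second factor we used $(\log\Gamma)'(y)\leq\log y$. For the third we used Lemma~\ref{lem:moments}: with $h_0:=\sqrt{\beta n}\,(n/d)^{1/\alpha}$, the moments $\E(h/h_0)^p$ are bounded away from $0$ and $\infty$, uniformly in $0\leq p\leq2\alpha k$. The sum over $j\geq1$ is $o(\kappa^2)$, which proves~\eqref{eq:step3}.

\medskip\noindent\emph{Step 4: the correlation with $X_d$.}
We show that, for every bounded Lipschitz function $f$,
\begin{equation}\label{eq:step4}
\E\big[(\widetilde N-\widetilde\Psi)f(X_d)\big]\to0.
\end{equation}
The functional $X_d$ is increasing in the cell. Hence $\Theta(r):=X_d(\eta)-X_d(\eta+I_r)$ is nonnegative and nonincreasing in $r$. We first prove that
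\begin{equation}\label{eq:Theta}
\E\Theta(\rho/2)\leq C\kappa(k/d)^{\alpha/2}.
\end{equation}
Put $\ell:=\rho/\sqrt{8\alpha k}$. By Markov's inequality, $\P[\ell|\chi|\leq\rho/2]\geq1/2$. Moreover, $y^{-\alpha k}\,\P[\ell|\chi|\leq y]$ is nonincreasing in $y$. Therefore
$$
\P\big[\tfrac\rho2U^{1/(\alpha k)}\leq y\big]\leq2\,\P[\ell|\chi|\leq y],\qquad y>0.
$$
By monotonicity in the radius, $\E\Theta(\rho/2)$ is at most twice the mean decrease of $X_d$ caused by adding the $k$ independent atoms $(\ell\chi_j,G_j)$. The law of each such atom has $\mu$-density at most $C\ell^{-\alpha}$.

Replace $k$ by an independent Poisson number with mean $2k$. This number is at least $k$ with probability at least $1/2$, so we lose at most another factor $2$. The added atoms now form a Poisson process with intensity measure at most $\eps d\cdot\mu$, where $\eps:=2Ck\ell^{-\alpha}/d$. Adding a Poisson process with intensity measure exactly $\eps d\cdot\mu$ has the same effect on the law of the cell as dilation by $(1+\eps)^{-1/\alpha}$. It lowers the mean of $X_d$ by $\sigma^{-1}\sqrt d\log(1+\eps)$. This proves~\eqref{eq:Theta}.

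By Lemma~\ref{lem:moments}, $\E(R-1)^2\leq C\kappa^2$ and $\P[h<\rho/2]=o(\kappa)$. For $M\geq2$ we have $R\one_{\{R>M\}}\leq4(R-1)^2/M$. By~\eqref{eq:palm} and~\eqref{eq:Theta},
\begin{align*}
\kappa\,\big|\E[(\widetilde N-\widetilde\Psi)f(X_d)]\big|
&=\big|\E\big[R\big(f(X_d(\eta+I_h))-f(X_d(\eta))\big)\big]\big|\\
&\leq C\,\E[R\one_{\{R>M\}}]+CM\big(\P[h<\rho/2]+\E\Theta(\rho/2)\big)\\
&\leq C\kappa^2/M+M\,o(\kappa).
\end{align*}
Divide by $\kappa$, let $d\to\infty$, and then let $M\to\infty$. This proves~\eqref{eq:step4}.

\medskip\noindent\emph{Step 5: conclusion.}
By~\eqref{eq:zeta}, \eqref{eq:step2} and~\eqref{eq:step3}, both $\widetilde\Psi$ and $\widetilde N$ are bounded in $L^2$. Truncating $F_c$ and using~\eqref{eq:zeta}, we extend~\eqref{eq:step4} to $f=F_c$. By~\eqref{eq:step2}, it follows that $\E[(\widetilde N-\widetilde\Psi)\widetilde\Psi]\to0$. Hence
$$
\E(\widetilde N-\widetilde\Psi)^2=\E\widetilde N^2-\E\widetilde\Psi^2-2\,\E[(\widetilde N-\widetilde\Psi)\widetilde\Psi]\leq o(1).
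$$
Together with~\eqref{eq:step2}, this proves~\eqref{eq:L2}. Finally, $\E\widetilde N^2\to\E F_c(\xi)^2$. This limit is $(\ee^{c^2\sigma^2}-1)/c^2$ for $c>0$ and $\sigma^2$ for $c=0$, which gives~\eqref{eq:var}.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:large}}
We construct an event that is unlikely, but becomes likely when the law of $\eta$ is biased by $N_k$. The bound is trivial for bounded $k$, so we may assume that $k$ exceeds a large constant.

Put $p_*:=\P[\tau_*\leq1]$ and $p_\chi:=\P[\chi_1\leq1]$. The ratio of the densities of $\tau_*$ and $\chi_1$ is proportional to $\P[\xi>t]/\varphi(t)$, which is strictly decreasing. Hence $\gamma:=(p_*-p_\chi)/2>0$. Call an atom $(t,g)$ \emph{low} if $t\leq1$, and let $\mathcal B$ be the set of configurations with at most $d/m-\gamma k$ low atoms. The number of low atoms of $\eta$ is Poisson with mean $d/m$, so
\begin{equation}\label{eq:B1}
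\P[\eta\in\mathcal B]\leq\ee^{-c'k^2/d}.
\end{equation}
In the setting of~\eqref{eq:palm}, let $\widehat\P$ be the probability measure with density $R$. By the Cauchy--Schwarz inequality, applied on $\mathcal B$ and on its complement,
$$
\E\sqrt{N_k/\E N_k}\leq\P[\eta\in\mathcal B]^{1/2}+\widehat\P[\eta+I_h\notin\mathcal B]^{1/2}.
$$
Fix a small $\eps>0$. Call an event \emph{negligible} if its $\widehat\P$-probability is at most $C_\eps\ee^{-c_\eps k^2/d}$, with positive constants depending only on $\alpha$ and $\eps$. By~\eqref{eq:B1}, it remains to show that $\{\eta+I_h\notin\mathcal B\}$ is negligible. Below, $C$ does not depend on $\eps$.

Since $R$ is proportional to $|x|^{\alpha k}H^{\alpha k}$, Lemma~\ref{lem:law} describes $\widehat\P$ as follows. The variable $d|x|^\alpha$ has the $\mathrm{Gamma}(d+1,1)$ law, and $(\tau,a,w)$ has a $\P_*$-density proportional to $H^{\alpha k}W$. Part~(iii) of the lemma remains valid, and the law of $(\chi,U)$ is unchanged. In particular, outside a negligible event,
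\begin{equation}\label{eq:radius}
\big||x|-1\big|\leq\eps k/d.
\end{equation}
We count the low atoms of $\eta+I_h$ in three groups.

\medskip\noindent\emph{Inactive atoms of $\eta$.}
The number of low ones is conditionally Poisson with mean $d/m-d|x|^\alpha\,\P[\tau_*\leq r]$, evaluated at $r=1/|x|$. Under~\eqref{eq:radius}, this mean is at most $d/m-dp_*+C\eps k$.

\medskip\noindent\emph{Active atoms of $\eta$.}
Under~\eqref{eq:radius}, the number of low ones is at most
$$
\Lambda:=\#\{i\leq n:\tau_i\leq(1-\eps k/d)^{-1}\}.
$$
Under $\P_*$, this variable is binomial with mean at most $np_*+C\eps k$. We claim that
\begin{equation}\label{eq:harris}
\widehat\P[\Lambda\geq j]\leq2\,\P_*[\Lambda\geq j]\qquad\text{for all }j.
\end{equation}
Under $\P_*$, the conditional density of $\tau_ia_i$ given $\tau_i$ is proportional to $\exp(-y-y^2/(2\tau_i^2))$, $y>0$. This family has an increasing likelihood ratio in $\tau_i$. By the quantile transformation, $S$ can thus be written as a nondecreasing function of the $\tau_i$ and of $n$ further independent uniform variables. Fix $w$. By~\eqref{eq:bH}, $H$ is increasing in $S$, and
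$$
\frac b{b+H}=\frac12+\frac{w}{2\sqrt{w^2+4S}}.
$$
Hence $W':=H^{\alpha k}(|\tau|^2+H^2)\min\{\frac12,\frac b{b+H}\}$ is a nondecreasing function of these $2n$ independent variables, whereas $\Lambda$ is nonincreasing. Harris' inequality, followed by integration over $w$, gives $\E_*[W'\one_{\{\Lambda\geq j\}}]\leq\E_*W'\cdot\P_*[\Lambda\geq j]$. Since $W'\leq H^{\alpha k}W\leq2W'$, we obtain~\eqref{eq:harris}.

\medskip\noindent\emph{Atoms of $I_h$.}
Their first coordinates are $|x|HU^{1/(\alpha k)}\chi_j/|\chi|$. Substituting $b=S/H$ in~\eqref{eq:tab}, we see that the conditional $\widehat\P$-density of $H$ given $(\tau,a)$ is proportional to
$$
H^{\alpha k-2}\ee^{-H^2/2}\cdot(|\tau|^2+H^2)\,\ee^{-S^2/(2H^2)}.
$$
The part after the dot is increasing in $H$. So $H$ stochastically dominates a chi variable with $\alpha k-1$ degrees of freedom. Outside an event of probability at most $C_\eps\ee^{-c_\eps k}$, which is negligible because $k\leq d$, we therefore have
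$$
H\geq(1-\eps)\sqrt{\alpha k},\qquad|\chi|\leq(1+\eps)\sqrt{\alpha k},\qquad U^{1/(\alpha k)}\geq1-\eps.
$$
Under these bounds and~\eqref{eq:radius}, the number of low atoms of $I_h$ is at most $\#\{j:\chi_j\leq1+C\eps\}$. This is binomial with mean at most $kp_\chi+C\eps k$.

\medskip
Since $n=d-k+1$, the three bounds on the means add up to at most
$$
d/m-2\gamma k+1+C\eps k.
$$
By Bernstein's inequality and~\eqref{eq:harris}, the event that one of the three counts exceeds its bound by more than $\eps k$ is negligible. Choose $\eps$ so that $(C+3)\eps\leq\gamma/2$, and assume that $k>2/\gamma$. Then $\eta+I_h\in\mathcal B$ outside a negligible event. This proves the first assertion, and the second follows from Markov's inequality.\hfill$\Box$

\subsection{The constants in Example~\ref{ex:one}}\label{sec:one}
Let $\alpha=1$ and write $q=1-2y^2$ with $y\in[0,1]$. By symmetry, $\E|\xi_+-\xi_+'|=\frac12\E|\xi-\xi'|=2my$. Hence $K_0(q)=\E\min(\xi_+,\xi_+')/m=1-y$. Integrating $K_1'=K_0$ and $K_2'=4K_1$ from the values $K_1(1)=2/3$ and $K_2(1)=\E a_*^4=8/5$, we get
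$$
K_1(q)=\frac23-2y^2+\frac43y^3,\qquad K_2(q)=\frac85-\frac{16}3y^2+8y^4-\frac{64}{15}y^5.
$$
The equation $q=K_1(q)$ becomes $y^3=1/4$, so $q_*=1-2^{-1/3}$. At this point,
$$
K_2(q_*)-2q_*^2=\frac25(4y^2-1)=\frac25\big(2^{2/3}-1\big).
$$
By~\eqref{eq:sigma}, $\sigma^2=\frac9{10}(2^{2/3}-1)$. The variance of the number of facets follows from~\eqref{eq:var} and $\mathcal E_{d,1}^2=2\pi d^3/3$.\hfill$\Box$

\end{document}
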